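# Noether's finiteness theorem by differentiating a logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite linear group of order $h$ in characteristic zero. Every homogeneous invariant $f$ of degree $d\ge1$ satisfies

$$
f(x)=-\frac{1}{h\,(d-1)!}\;f(\partial_u)\,\log\prod_{g\in G}(1-u\cdot gx)\,\Big|_{u=0}.
$$

This identity follows from the chain rule. Its right side is a polynomial in the coefficients of the Galois resolvent, so it proves Noether's theorem with her explicit generators and her degree bound. The proof needs no theorem on symmetric functions, no ideals and no induction on the degree of the invariant. As a supplement, we give a short proof of Schmid's theorem that generators of degree $h$ are needed only for cyclic groups.

## 1. The theorem and its known proofs

Let $K$ be a field and let $G\subset \mathrm{GL}_n(K)$ be a group of order $h$. Let $x=(x_1,\dots,x_n)$ and $u=(u_1,\dots,u_n)$ be indeterminates. We write $u\cdot x=\sum u_ix_i$ and use multi-index notation. A polynomial or rational function $f$ is *invariant* if $f(gx)=f(x)$ for all $g\in G$. Put

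$$
P(u)=\prod_{g\in G}(1-u\cdot gx)=\sum_{|\alpha|\le h}c_\alpha(x)\,u^\alpha,
\qquad
J_\mu(x)=\sum_{g\in G}(gx)^\mu .
$$

Here $c_0=1$. Up to sign, the $c_\alpha$ are the coefficients of Noether's Galois resolvent $\prod_g(z+u\cdot gx)$. Each $c_\alpha$ is homogeneous of degree $|\alpha|\le h$. It is invariant because $G$ permutes the factors of $P$.

**Theorem (Noether [11]).** *Let $K$ have characteristic zero.*

* **(A)** *The $c_\alpha$ generate the $K$-algebra $K[x]^G$ of polynomial invariants. In particular, it is generated in degrees at most $h$.*
* **(B)** *The $J_\mu$ with $|\mu|\le h$ also generate $K[x]^G$.*
* **(C)** *The $c_\alpha$ generate the field $K(x)^G$ of rational invariants over $K$.*

### Previous proofs

The shortest proofs I know are of three kinds.

1. **Multisymmetric functions.** Noether's first proof [11, §1] quotes the fundamental theorem on symmetric functions of several vectors, which contains the difficulty. See [4, §2] for a short treatment of these functions and their history.

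2. **Power sums.** Her second proof [11, §2], whose substance she credits to E. Fischer, is the standard textbook proof [15, Theorem 2.1.4], [2, Ch. 7, §3]. It reduces to the $J_\mu$ and identifies them, up to multinomial factors, with the coefficients of the power sums $\sum_g(u\cdot gx)^d$. It then applies the theory of symmetric polynomials to these power sums and compares coefficients in $u$.

3. **The Hilbert ideal.** Fleischmann [6] and Fogarty [7] proved the degree bound whenever $h$ is invertible in $K$. The simplest version, usually credited to Benson, is presented in [8, §1]. An expansion over all subsets of $G$ shows that every monomial of degree $h$ lies in the ideal generated by the homogeneous invariants of positive degree. Hilbert's inductive argument then turns ideal generators into algebra generators. This gives the bound and (B), but not the generators in (A).

### What is new

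The contribution is the proof in §2. It uses the invariant $f$ itself as a differential operator, and this operator recovers $f$ from $\log P$. Generation then follows from a single identity.

The two ideas behind the identity are classical. One is that the logarithm of a product of linear factors is a generating function for power sums. This underlies Waring's formula and its multisymmetric version [10], [1]. The other is the apolarity identity $f(\partial_u)(u\cdot y)^d=d!\,f(y)$. Neither is assumed below. I claim novelty only for combining them into this direct proof, which I have not seen in the literature, and for the supplementary argument in §5.

## 2. The proof

Write $\partial_i=\partial/\partial u_i$ and $f(\partial)=f(\partial_1,\dots,\partial_n)$. Logarithms will always be differentiated at least once, so no analysis is involved. The symbol $\partial_i\log Q$ means the rational function $\partial_iQ/Q$, and higher derivatives are derivatives of this. Their order is immaterial, since $\partial_j(\partial_iQ/Q)$ is symmetric in $i,j$. In this notation, $\log QQ'=\log Q+\log Q'$ is the product rule.

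**Proof of (A).** The homogeneous components of an invariant are invariant, so let $f$ be a homogeneous invariant of degree $d\ge1$. For any vector $y$ independent of $u$, the chain rule gives

$$
-\partial_{i_1}\cdots\partial_{i_d}\log(1-u\cdot y)=\frac{(d-1)!\;y_{i_1}\cdots y_{i_d}}{(1-u\cdot y)^d}.
$$

Since $\log P=\sum_g\log(1-u\cdot gx)$, it follows that

$$
-f(\partial)\log P\,\Big|_{u=0}\;=\;(d-1)!\sum_{g\in G}f(gx)\;=\;h\,(d-1)!\;f(x).
\tag{1}
$$

By the quotient rule, $f(\partial)\log P$ is a polynomial over $K$ in $1/P$ and the derivatives $\partial^\alpha P$. At $u=0$ these take the values $1$ and $\alpha!\,c_\alpha$. Hence $f$ is a polynomial in the $c_\alpha$. ∎

**Proof of (B).** Each $c_\alpha$ equals its average $\frac1h\sum_g c_\alpha(gx)$, which is a linear combination of the $J_\mu$ with $|\mu|=|\alpha|\le h$. Apply (A). ∎

**Proof of (C)** (as in [11, §3]). Let $r=a/b$ be invariant, with $a,b$ polynomials, and put $N=\prod_g b(gx)$. Both $N$ and $rN$ are polynomial invariants. Apply (A) to them. ∎

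This completes the proof of the theorem. Nothing below is needed for it.

## 3. Comparison with the earlier proofs

The table lists what each argument uses to reach a generating set in degrees at most $h$.

| Proof | Results quoted or proved first | Remaining steps | Gives the generators in (A)? |
|---|---|---|---|
| Noether, §1 | Fundamental theorem on multisymmetric functions | Symmetrize and specialize | Yes |
| Noether–Fischer, §2 | Newton's identities with an induction, or the fundamental theorem on symmetric polynomials | Reduce to the $J_\mu$, expand multinomially, compare coefficients | Yes |
| Fogarty–Benson | The subset identity, and Hilbert's passage from ideal generators to algebra generators | Bound the degrees of the ideal generators | No |
| This paper | The rules of differentiation | Identity (1) | Yes |

The closest relative is the Noether–Fischer proof. Once its quoted theorem is proved, it contains a recursion that lowers the degree of a power sum until the degree is at most $h$. The Hilbert ideal proof also lowers degrees recursively.

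The proof in §2 has no such step. It never distinguishes $d\le h$ from $d>h$, and it reaches (A) without an intermediate family of invariants. The bound $h$ appears only because $P$ has $h$ factors.

The proof also gives the expression for $f$ in closed form. Write $f=\sum_{|\mu|=d}f_\mu x^\mu$ and insert the formal series $-\log P=\sum_{k\ge1}(1-P)^k/k$ into (1). This gives

$$
f=\frac1{h\,(d-1)!}\sum_{|\mu|=d}\mu!\,f_\mu\sum_{k=1}^{d}\frac{(-1)^k}{k}
\sum_{\substack{\alpha^{1}+\dots+\alpha^{k}=\mu\\ 1\le|\alpha^{j}|\le h}}c_{\alpha^{1}}\cdots c_{\alpha^{k}} .
\tag{2}
$$

The numerical coefficients in this formula depend on the group only through its order.

**Example.** Let $G$ be the group of order 2 that exchanges $x_1$ and $x_2$. With $s=x_1+x_2$, $p=x_1x_2$ and $q=x_1^2+x_2^2$, we have

$$
P=1-s(u_1+u_2)+p(u_1^2+u_2^2)+q\,u_1u_2 .
$$

In $-\log P$, both $u_1^2u_2$ and $u_1u_2^2$ have coefficient $s^3-sp-sq$. For $f=x_1^2x_2+x_1x_2^2$, identity (1) therefore reads $4(s^3-sp-sq)=4f$. This is correct, since $s^2-q=2p$ and $f=sp$.

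## 4. Positive characteristic

Noether's paper concerns characteristic zero. The theorem is known to remain true whenever $h!\ne0$ in $K$ (see [12], [1]). For completeness, we derive this extension from (1) by adding a standard reduction.

Assume $h!\neq0$ in $K$, and let $B$ be the $K$-algebra generated by the $c_\alpha$. The first equality in (1) holds in every characteristic and for every form $f$ of degree $d\ge1$, invariant or not. Taking $f=x^\mu$ shows that $J_\mu\in B$ for $1\le|\mu|\le h$. Also $J_0=h\in B$.

For higher degrees, use

$$
0=\prod_{g\in G}(u\cdot x-u\cdot gx)=\sum_{\alpha} c_\alpha u^\alpha\,(u\cdot x)^{h-|\alpha|}.
$$

For $|\nu|=h$, the coefficient of $u^\nu$ expresses $(h!/\nu!)\,x^\nu$ as a $B$-linear combination of monomials of degree less than $h$. Multiply by any monomial $x^\kappa$, replace $x$ by $gx$, and sum over $g$. This shows that $J_{\nu+\kappa}$ is a $B$-linear combination of $J_\mu$ of smaller degree. By induction every $J_\mu$ lies in $B$. The $J_\mu$ span $K[x]^G$, so (A) holds, and (B) and (C) follow as before.

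The weaker assumption $h\ne0$ in $K$ is not enough for (A). Let $K=\mathbb F_4$ and $n=3$, and let $G$ be the group of the three nonzero scalar matrices. Then $P=1-(u\cdot x)^3$. Its coefficient at $u_1u_2u_3$ is $-6x_1x_2x_3=0$, so the invariant $x_1x_2x_3$ is not in $B$.

Thus no argument that works whenever $h$ is invertible, such as the Fogarty–Benson argument, can prove (A). Conversely, our proof does not recover the Fleischmann–Fogarty bound when $0<\operatorname{char}K<h$.

## 5. Supplement: degree $h$ is needed only for cyclic groups

Schmid [13] proved that Noether's bound is attained only by cyclic groups. Her proof reduces to subgroups and quotients and then treats particular families of groups. For the extension to characteristic prime to $h$, see [9, Theorem 3.8] and [14]. Stronger numerical bounds are in [5], [14] and [3].

The following proof needs no reduction or case analysis. It starts from the Fogarty–Benson identity, in the form used in [9, Theorem 2.1]. The additional observation is that, modulo products of invariants, a group element can be moved from one linear factor to another.

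**Proposition.** *Suppose that $h\ne0$ in $K$ and that $G$ is not cyclic. Then every homogeneous invariant of degree $h$ is a polynomial in invariants of smaller degree.*

In particular, for noncyclic $G$, the generators of degree $h$ may be omitted from (A) and (B).

**Proof.** Let $G$ act on polynomials by $(gf)(x)=f(g^{-1}x)$, and write $\langle f\rangle=\frac1h\sum_g gf$. Note that $\langle rf\rangle=r\langle f\rangle$ when $r$ is invariant. Let $D$ be the span of all products of two homogeneous invariants of positive degree. For linear forms $a_1,\dots,a_h$ put

$$
T(a_1,\dots,a_h)=\langle a_1\cdots a_h\rangle \bmod D .
$$

The function $T$ is symmetric. The averages $\langle a_1\cdots a_h\rangle$ span the homogeneous invariants of degree $h$, so it suffices to show that $T=0$.

For any ordering $g_1,\dots,g_h$ of $G$ and any $\tau\in G$, we have $\prod_i(g_ia_i-\tau a_i)=0$. Expand, average over $\tau$, and apply $\langle\,\cdot\,\rangle$:

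$$
\sum_{S\subseteq\{1,\dots,h\}}(-1)^{|S|}\Big\langle\prod_{i\notin S}g_ia_i\Big\rangle\Big\langle\prod_{i\in S}a_i\Big\rangle=0 .
$$

Modulo $D$, only the empty set and the full set contribute. Hence

$$
T(g_1a_1,\dots,g_ha_h)=(-1)^{h-1}\,T(a_1,\dots,a_h).
$$

The right side does not depend on the ordering. For $g\ne1$, compare the orderings $(g,1,g_3,\dots,g_h)$ and $(1,g,g_3,\dots,g_h)$. Since $a_3,\dots,a_h$ are arbitrary, we obtain

$$
T(ga,b,\dots)=T(a,gb,\dots).
\tag{3}
$$

By symmetry, $g$ can be moved between any two arguments. Since $G$ is not cyclic, there are at least three arguments, so for $g,k\in G$,

$$
T(gka,b,c,\dots)=T(a,gb,kc,\dots)=T(kga,b,c,\dots).
$$

Therefore $T$ is unchanged when an element of the commutator subgroup $G'$ is applied to one argument.

Let $e$ be the exponent of $G/G'$. Then $e<h$, since otherwise $G$ would be abelian of exponent $|G|$, hence cyclic. For every $g\in G$ we have $g^e\in G'$, so (3) gives

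$$
T(ga_1,\dots,ga_e,a_{e+1},\dots,a_h)=T(g^ea_1,a_2,\dots,a_h)=T(a_1,\dots,a_h).
$$

Average over $g$. The left side becomes the class of $\langle a_1\cdots a_e\rangle\langle a_{e+1}\cdots a_h\rangle$, and this product lies in $D$. Hence $T=0$. ∎
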